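\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Initial enlargements with the supremum]{Maximal identities, random walks and initial enlargements with the supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikeghbali and Yor showed that semimartingales are preserved when a filtration is initially enlarged with the supremum of a positive local martingale which vanishes at infinity and has no positive jumps. We remove the conditions on the sign and on the limit, and we allow positive jumps under an integral test which is sharp. For L\'evy processes no condition on the jumps is needed. One may reveal the supremum, its time and the sizes of all the jumps which precede it, and the resulting drifts satisfy an $\mathcal H^1$ inequality with an absolute constant. We deduce a necessary and sufficient condition for the supremum of a L\'evy process over a bounded interval.
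\end{abstract}
\maketitle

\section{Introduction}

We work on a space $(\Omega,\F,(\F_t)_{t\ge0},\P)$ with the usual conditions. For a random variable $\xi$ with values in a Polish space, put
\[
\F_t^{\sigma(\xi)}=\bigcap_{\varepsilon>0}\big(\F_{t+\varepsilon}\vee\sigma(\xi)\big).
\]
We say that $\xi$ satisfies $(H')$ if all $(\F_t)$ semimartingales are $(\F_t^{\sigma(\xi)})$ semimartingales. Given a c\`adl\`ag adapted process $X$, we write
\[
S_t=\sup_{s\le t}X_s,\qquad Y_t=S_t-X_t,\qquad g=\inf\{t:\ S_t=S_\infty\}.
\]

Let $(\mathcal C_0)$ be the class of strictly positive local martingales which have no positive jumps and tend to $0$. For $X$ in this class, Nikeghbali and Yor \cite{NY} derived from Doob's maximal identity that $\P(g>t\mid\F_t)=X_t/S_t$. Their enlargement theorem \cite[Theorem 3.4]{NY} states that $S_\infty$ satisfies $(H')$, and gives a local martingale $M$ the drift
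\begin{equation}\label{ny}
\int_0^{t\wedge g}\frac{d\langle M,X\rangle_s}{X_{s-}}-\int_{t\wedge g}^t\frac{d\langle M,X\rangle_s}{S_\infty-X_{s-}}.
\end{equation}
Jacod's criterion \cite{Ja} does not apply here, because the conditional law of $S_\infty$ has an atom at the random point $S_t$.

The multiplicative formula and its converse have since been extended by Nikeghbali \cite{Ni}, Kardaras \cite{K1}, Acciaio and Penner \cite{AP}, Song \cite{So} and Li \cite{Li}. Those papers concern the Az\'ema supermartingale. Initial enlargements with the extrema of diffusions are treated by Jeulin \cite{Je} and by Imkeller, Pontier and Weisz \cite{IPW}. For L\'evy processes, Jacod and Protter \cite{JP} enlarge with the terminal value, and Kohatsu-Higa and Yamazato \cite{KY} with certain random times. We know of no general result on $(H')$ for $S_\infty$ when $S$ can jump and martingales of infinite variation are present. Our aim is to provide such results. A central role is played by the event
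\[
B=\{\exists\, t<\infty:\ X_t<S_t=S_\infty\},
\]
on which $X$ reaches its supremum and does not stay there for ever.

In Section 2, we prove a maximal identity for semimartingales whose jumps over the supremum are compensated at a rate at most $\kappa(Y)\,d\langle X^c\rangle$, with $\kappa$ locally integrable.

In Section 3, we deduce that $S_\infty$ satisfies $(H')$ on $B$, and give the decomposition formula (Theorem \ref{main1}). This covers every local martingale with a continuous supremum, whatever its sign and its behaviour at infinity, and a large class of jump diffusions.

In Section 4, we treat an arbitrary L\'evy process which is killed or drifts to $-\infty$. The identity of Section 2 may then fail. We prove nevertheless that $(H')$ holds, even if one reveals $g$ and the sizes of the jumps before $g$ together with $S_\infty$ (Theorem \ref{main2}). The proof rests on an inequality for random walks whose constant does not depend on the law of the steps.

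In Section 5, we extend this to any local maximum, and we show that the supremum of a L\'evy process over $[0,T]$ satisfies $(H')$ in the natural filtration if and only if the process has finite activity or $0$ is regular for $(-\infty,0)$. We also show that $(H')$ is false for general local martingales: neither the restriction to $B$ nor the integrability of $\kappa$ can be dropped. We do not obtain a criterion which decides the question for each individual local martingale, nor a closed formula for the drift in Theorem \ref{main2}.

\section{A maximal identity with positive jumps}

\subsection{The hypothesis $(H')$ on an event}

We say that $\xi$ satisfies $(H')$ \emph{on} $\Lambda\in\F$ if every $(\F_t)$ semimartingale is an $(\F^{\sigma(\xi)}_t)$ semimartingale under $\P(\cdot\mid\Lambda)$, or if $\Lambda$ is negligible. By the Bichteler--Dellacherie theorem \cite[Ch.~VIII]{DM} and right continuity, this means that, for each semimartingale $M$ and each $t$, the variables
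\begin{equation}\label{elem}
\sum_i f_i(\omega,\xi)\,(M_{t_{i+1}}-M_{t_i})
\end{equation}
are bounded in probability on $\Lambda$. Here $(t_i)$ is any finite partition of $[0,t]$, and $f_i$ is $\F_{t_i}\otimes\mathcal B$ measurable with $|f_i|\le1$. This formulation gives the following rules at once.

\begin{lem}\label{rules}
\begin{enumerate}
\item The events on which $\xi$ satisfies $(H')$ are stable under passing to subsets and under countable unions.
\item If $\xi$ satisfies $(H')$ on $\Lambda$, and $\xi'$ is a Borel function of $\xi$ on $\Lambda$, then $\xi'$ satisfies $(H')$ on $\Lambda$.
\item Take the product of the filtered space with an independent one. If $\xi$, defined on $\Omega$, satisfies $(H')$ on an event $\Lambda'$ of the product, then it satisfies $(H')$ in the original space on $\{\P(\Lambda'\mid\F)>0\}$.
\end{enumerate}
\end{lem}

\subsection{The conditional law of the supremum}

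Let $X$ be a semimartingale, with continuous martingale part $X^c$. Write $S=X_0+S^c+S^d$, where $S^d_t=\sum_{0<s\le t}\Delta S_s$.

\begin{defn}
Let $\kappa:[0,\infty)\to[0,\infty]$ be Borel. We say that $X$ satisfies the overshoot condition $(\mathbf O_\kappa)$ if $X-S^d=L+C-V$, where $L$ is a local martingale, $C$ and $V$ are adapted and increasing, and
\[
dV_t\le\kappa(Y_t)\,d\langle X^c\rangle_t .
\]
\end{defn}

\begin{rem}\label{exa}
A local martingale with a continuous supremum satisfies $(\mathbf O_0)$. For another example, let $X$ be a special semimartingale with drift $b_t\,dt$, bracket $d\langle X^c\rangle_t=c_t\,dt$ and jump compensator $F_t(dz)\,dt$. Suppose that, for a constant $\lambda\ge0$ and a measure $\nu$ on $(0,\infty)$,
\[
b_t\ge-\lambda c_t,\qquad F_t(z,\infty)\le c_t\,\nu(z,\infty)\quad(z>0),\qquad \int (z\wedge z^2)\,\nu(dz)<\infty .
\]
Since $\Delta S=(\Delta X-Y_-)^+$, the condition holds with the locally integrable function $\kappa(y)=\lambda+\int(z-y)^+\nu(dz)$. No Markov property is required, and the filtration is arbitrary.
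\end{rem}

Until the end of Section 3, \emph{$X$ satisfies $(\mathbf O_\kappa)$ with $\kappa$ locally integrable on $[0,\infty)$}. Put
\[
\psi(y)=\int_0^y\exp\Big(-2\int_0^x\kappa(v)\,dv\Big)dx .
\]

\begin{lem}\label{fatou}
If $R\le R'$ are stopping times and $Y_R=0$ on $\{R<\infty\}$, then for every $r\ge0$,
\[
\E\big[\psi(Y_{r\wedge R'})\1_{\{R\le r\}}\big]\le\E\big[S^c_{r\wedge R'}-S^c_{r\wedge R}\big].
\]
\end{lem}

\begin{proof}
The function $\psi$ is concave, $0<\psi'\le1$, and $\psi''=-2\kappa\psi'$ almost everywhere. Apply the It\^o--Meyer formula \cite[Ch.~IV]{Pr} to $Y$, using $dY=dS^c-dL-dC+dV$. The second order term dominates $\int\psi'(Y)dV$, and the jump corrections are nonpositive. Hence $\psi(Y)=S^c+L'-C'$, with $L'$ a local martingale and $C'$ increasing. The process $\psi(Y_{\cdot\wedge R'})-\psi(Y_{\cdot\wedge R})$ is nonnegative, so we may localize $L'$ and use Fatou's lemma.
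\end{proof}

The next proposition replaces Doob's identity. Its proof adapts the balayage argument of Az\'ema and Yor \cite{AY}; compare Rogers' description \cite{Ro} of the joint law of the maximum and the terminal value of a martingale. Let $T_a=\inf\{t:S_t>a\}$.

\begin{prop}\label{ident}
Almost surely on $B$, $g>0$ and $\Delta S_g=0$. There is a predictable process $\varphi\ge0$ such that, for every predictable $k\ge0$,
\begin{equation}\label{phi}
\E[\1_Bk_g]=\E\int_0^\infty k_t\varphi_t\,dS^c_t .
\end{equation}
Set $p_\infty(a)=\varphi_{T_a}\1_{\{0<T_a<\infty,\ \Delta S_{T_a}=0\}}$. If $H\ge0$ is measurable for the product of the predictable and Borel $\sigma$-fields, then
\begin{equation}\label{mix}
\E\big[\1_BH_g(S_\infty)\big]=\int_\R\E\big[p_\infty(a)H_{T_a}(a)\big]\,da .
\end{equation}
\end{prop}

\begin{proof}
For a stopping time $R$, let $d_R=\inf\{u>R:X_u>S_R\}$. Then $S$ is constant on $[R,d_R)$, and $Y_{d_R}=0$ if $d_R<\infty$. Suppose that $Y_R=0$ on $\{R<\infty\}$. Lemma \ref{fatou} with $R'=d_R$ shows that $Y$ vanishes on $[R,d_R)$. Since $d_R=\infty$ on $\{g=R\}$, the event $B\cap\{g=R\}$ is negligible. Taking $R=0$, and then stopping times which exhaust the jumps of $S$, we get the first assertion.

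Suppose for the moment that $S^c$ is bounded. Fix $r$ and let $g_r=\inf\{t:S_t=S_r\}$. Take $s<t\le r$ and $\Lambda\in\F_s$. On $\{s<g_r\le t\}$ we have $d_s\le r\le d_t$. Apply Lemma \ref{fatou} to the times equal to $d_s$ and $d_t$ on $\Lambda$, and to $\infty$ elsewhere. This gives
\[
\E\big[\psi(Y_r)\1_\Lambda\1_{\{s<g_r\le t\}}\big]\le\E\big[\1_\Lambda(S^c_t-S^c_s)\big].
\]
The sets $\Lambda\times(s,t]$ form a semiring. Therefore, for all predictable $k\ge0$,
\[
\E\big[\psi(Y_r)k_{g_r}\1_{\{g_r>0\}}\big]\le\E\int_0^rk\,dS^c .
\]
In general, this applies to $X$ stopped at $R_n=\inf\{t:S^c_t\ge n\}$. On $B$ there are an integer $n$ and a rational $r<R_n$ with $g=g_r$ and $\psi(Y_r)>0$. So the left side of \eqref{phi} defines a measure on the predictable $\sigma$-field which is absolutely continuous with respect to $d\P\,dS^c$. We let $\varphi$ be its density.

Finally, $S_\infty=S_{g-}$ on $B$. Apply \eqref{phi} to $k_t=H_t(S_{t-})$ and make the change of variable $t=T_a$ to obtain \eqref{mix}.
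\end{proof}

For almost every $a$, $p_\infty(a)$ is integrable; put $p_t(a)=\E[p_\infty(a)\mid\F_t]$. Here and below we use versions which are measurable in $a$ \cite{SY}. By \eqref{mix},
\begin{equation}\label{law}
\P(B,\ g>t,\ S_\infty\in da\mid\F_t)=p_t(a)\1_{\{a>S_t\}}\,da .
\end{equation}
In the class $(\mathcal C_0)$ with $X_0=1$, one has $\varphi=1/S$ and $p_t(a)=X_{t\wedge T_a}/a^2$ for $a>1$. Then \eqref{law} is Doob's identity. Representations as mixtures over the level $a$ also appear in \cite{Je} and \cite{K2}.

\section{Initial expansion with the supremum of a semimartingale}

The time $g$ is honest, since $g=g_t$ on $\{g<t\}$. Let $(\F^g_t)$ be the progressive enlargement with $g$; it is contained in $(\F_t^{\sigma(S_\infty)})$. Let $Z_t=\P(g>t\mid\F_t)$, and let $\mu$ be the sum of $Z$ and the dual optional projection of $\1_{[g,\infty)}$. We use the theorem of Barlow, Jeulin and Yor (\cite{Ba}, \cite[Ch.~V]{Je}): every $(\F_t)$ semimartingale is an $(\F^g_t)$ semimartingale, and for a bounded martingale $M$,
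\begin{equation}\label{after}
M_t-M_{t\wedge g}+\int_{t\wedge g}^t\frac{d\langle M,\mu\rangle_s}{1-Z_{s-}}
\end{equation}
is an $(\F^g_t)$ local martingale.

\begin{thm}\label{main1}
Let $X$ satisfy $(\mathbf O_\kappa)$, with $\kappa$ locally integrable on $[0,\infty)$. Then $S_\infty$ satisfies $(H')$ on $B$. If $\P(B)=1$, every bounded martingale $M$ can be written
\begin{equation}\label{deco}
M_t=\widetilde M_t+\int_0^{t\wedge g}\frac{d\langle M,p(a)\rangle_s}{p_{s-}(a)}\bigg|_{a=S_\infty}
+\Delta M_g\1_{\{g\le t\}}-\int_{t\wedge g}^t\frac{d\langle M,\mu\rangle_s}{1-Z_{s-}},
\end{equation}
where $\widetilde M$ is an $(\F_t^{\sigma(S_\infty)})$ local martingale.
\end{thm}

\begin{proof}
Write \eqref{elem} as $\int H(S_\infty)\,dM$, and split the integral over $(0,g)$, $\{g\}$ and $(g,\infty)$. The middle part is bounded by $|\Delta M_g|$. For $u>g$ we have $H_u(S_\infty)=H_u(S_{u-})$. So the last integrand is $(\F^g_t)$ predictable, and the last part is bounded in probability.

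The first part is $J_g(S_\infty)$, where $J_u(a)=\int_{(0,u)}H(a)\,dM$ is predictable. As $M$ is a semimartingale, $\P(\sup_u|J_u(a)|>\lambda)\le\varepsilon(\lambda)$, where $\varepsilon(\lambda)\to0$ as $\lambda\to\infty$ and $\varepsilon$ depends neither on $H$ nor on $a$. By \eqref{mix}, for every $n$,
\[
\P\big(B,\ |J_g(S_\infty)|>\lambda\big)\le2n^2\varepsilon(\lambda)+\int\E\big[(p_\infty(a)-n\1_{\{|a|\le n\}})^+\big]da .
\]
The last term tends to $0$ with $1/n$, because $\int\E[p_\infty(a)]da=\P(B)$. This proves $(H')$ on $B$.

Now let $\P(B)=1$ and let $M$ be bounded. The description of the integrands after $g$ shows that \eqref{after} remains a local martingale in $(\F^{\sigma(S_\infty)}_t)$. It remains to treat $M$ before $g$. Put
\[
\mathbf Q^a=p_\infty(a)\cdot\P,\qquad A(a)=\int\frac{d\langle M,p(a)\rangle}{p_-(a)},\qquad L(a)=M-A(a).
\]
By Girsanov's theorem \cite[III.3.11]{JS}, $L(a)$ is a $\mathbf Q^a$ local martingale, and $|\Delta A(a)|\le2\|M\|_\infty$. It is thus a bounded martingale when stopped at the time $R_n(a)$ at which the variation of $A(a)$ reaches $n$.

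The jumps of $M$ and $A(a)$ lie in the set where $|\Delta M|$ or its predictable projection is positive. This set has countable sections and does not depend on $a$, so $dS^c$ does not charge it. Hence, for almost every $a$, neither process jumps at $T_a$ under $\mathbf Q^a$. For $s<t$ and a bounded $\F_s\otimes\mathcal B$ measurable $f$, apply \eqref{mix} to the predictable process
\[
H_u(a)=f(\omega,a)\big(L(a)^{R_n(a)\wedge t}_{u-}-L(a)^{R_n(a)\wedge s}_{u-}\big).
\]
The right side vanishes by optional stopping. So $L(S_\infty)$, stopped strictly before $g$ and then at $R_n(S_\infty)$, is a martingale in the enlarged filtration. By \eqref{mix} again, $A(S_\infty)$ has finite variation on $[0,g]$ and does not jump at $g$. In particular $R_n(S_\infty)>g$ for large $n$, and \eqref{deco} follows.
\end{proof}

\begin{cor}
If $X$ is a local martingale with a continuous supremum, and $\liminf_{t\to\infty}X_t<S_\infty<\infty$ almost surely, then $S_\infty$ satisfies $(H')$.
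\end{cor}

\begin{proof}
The processes $X^{T_a}$ are bounded above on $\{X_0\le a\}$, so $X$ converges. Its limit is below $S_\infty$, whence $\P(B)=1$.
\end{proof}

\begin{rem}
In the class $(\mathcal C_0)$, the two integrals in \eqref{deco} reduce to \eqref{ny}. The term $\Delta M_g$, which is absent from \eqref{ny}, cannot be omitted. Let $X_t=2^{-\Gamma_t}e^{t/2}$, with $\Gamma$ a standard Poisson process. In the enlarged filtration, $g$ is announced by the times $T_{S_\infty-1/n}$, and $\Delta\Gamma_g=1$. A local martingale cannot have a jump equal to $1$ at a predictable time. So $\Gamma_t-t$ minus the continuous process \eqref{ny} is not a local martingale. This does not affect the assertion $(H')$ in \cite{NY}.
\end{rem}

\section{Initial expansion with the supremum of a L\'evy process}

For a symmetric stable process of index less than $2$, $S^c=0$, so that \eqref{phi} cannot hold when $\P(B)>0$. We use instead the exchangeability of the increments, as is done for the terminal value in \cite{JP}. The difficulty is that a permutation of the increments may move the maximum.

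\subsection{An inequality for random walks}

In this subsection $(\F_n)$ is a discrete filtration. The steps $\eta_n\in[-\infty,\infty)$ are identically distributed, and $\eta_n$ is $\F_n$ measurable and independent of $\F_{n-1}$. We assume that $W_n=\eta_1+\dots+\eta_n$ tends to $-\infty$. Put
\[
\overline W=\max_{n\ge0}W_n,\qquad K=\min\{n\ge0:W_n=\overline W\},\qquad \Xi_n=\sum_{i\le n}\delta_{\eta_i},\qquad\Xi=\Xi_K .
\]
Thus $\Xi$ is the unordered list of the steps leading to the maximum. It determines $K$ and $\overline W$.

For $y\in[0,\infty]$, let $D_0=y$ and $D_n=(D_{n-1}-\eta_n)^+$, so that $D_n=\max(y,W_0,\dots,W_n)-W_n$. We indicate $y$ by writing $\E_y$. If primes refer to the walk with steps $\eta_{j+1},\eta_{j+2},\dots$, then for $i\ge1$,
\begin{equation}\label{shift}
\{K=j+i,\ \overline W>y\}=\{K'=i,\ \overline W'>D_j\},
\end{equation}
and $\Xi=\Xi_j+\Xi'$ on this event. For $i\ge1$, define the nonincreasing functions
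\[
q_i(y)=\P(K=i,\ \overline W>y),\qquad q=\sum_{i\ge1}q_i,\qquad Q_J=\sum_{J\le i<4J}q_i .
\]
Sums over $J$ and $N$ below run through $1,2,4,8,\dots$. We use the norm
\[
\|\phi\|=\sup_y\Big(\E_y\sum_{n\ge0}\phi(D_n)^2\Big)^{1/2}.
\]

\begin{lem}\label{green}
We have $\sum_JJ^{-1/2}\|Q_J\|\le260$.
\end{lem}

\begin{proof}
Let $\pi_n=\P(K=n)$ and $u_n=\P(K\le n)$. By \eqref{shift}, $\pi_{n+i}=\E_0[q_i(D_n)]$ for $i\ge1$. So $(\pi_n)_{n\ge1}$ is nonincreasing, and
\begin{equation}\label{qi}
q_i(y)\,\P_0(D_n\le y)\le\pi_{n+i}.
\end{equation}

We next bound $G(y)=\sum_n\P_0(D_n\le y)$ for finite $y$. Set
\[
t_j=\P(W_i<W_j\text{ for }i<j),\qquad a_m(y)=\P(W_1,\dots,W_m\le0,\ W_m\ge-y).
\]
Then $\pi_j=\pi_0t_j$, and in particular $\pi_0>0$. Splitting at the first maximum on $[0,n]$ gives $\P_0(D_n\le y)=\sum_jt_ja_{n-j}(y)$. Hence $G(y)=\pi_0^{-1}\sum_ma_m(y)$. The same identity with $y=\infty$, summed over $n\le2N$, gives
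\[
\frac{u_N}{\pi_0}\sum_{m\le N}a_m(\infty)\le2N+1 .
\]
By reversal of the steps, $a_m(y)$ is the probability that $W_m=\min_{i\le m}W_i\ge-y$. Such an index $m>N$ can exist only if $\min_{i\le N}W_i\ge-y$, an event of probability $\P_0(D_N\le y)$. The strong Markov property at the first such index yields, for every $l>N$,
\[
\sum_{N<m\le l}a_m(y)\le\P_0(D_N\le y)\sum_{m\le l}a_m(y).
\]
Combining these facts,
\begin{equation}\label{G}
G(y)\,\P_0(D_N>y)\le(2N+1)/u_N .
\end{equation}

Let $I_N=\{y<\infty:\P_0(D_N>y)\ge1/2\}$. This is an initial interval, and $D_n$ increases with $D_0$. So \eqref{G} gives $\|\1_{I_{2N}}\|^2\le10N/u_N$. We claim that, for $i\ge J$,
\[
q_i\le2\sum_{N\ge J}\pi_N\1_{I_{2N}}.
\]
Indeed $q_i(\infty)=0$. For finite $y$, take the least $N\ge J$ with $y\in I_{2N}$; it exists because $W_n\to-\infty$. If $N=J$, then $q_i(y)\le\pi_i\le\pi_N$. Otherwise $y\notin I_N$, and \eqref{qi} gives $q_i(y)\le2\pi_N$. Consequently
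\[
\sum_JJ^{-1/2}\|Q_J\|\le6\sum_JJ^{1/2}\sum_{N\ge J}\pi_N\sqrt{\frac{10N}{u_N}}
\le\frac{6\sqrt{10}}{1-2^{-1/2}}\sum_N\frac{N\pi_N}{\sqrt{u_N}} .
\]
By monotonicity, the last sum is at most
\[
2\sum_{n\ge1}\frac{\pi_n}{\sqrt{u_n}}\le4\sum_{n\ge1}(\sqrt{u_n}-\sqrt{u_{n-1}})\le4.\qedhere
\]
\end{proof}

\begin{lem}\label{onestep}
There is a Borel function $c$ with $\|c\|\le265$ such that
\[
\big|\E\big[m(\eta_1)F(\Xi)\1_{\{\overline W>y\}}\big]\big|\le c(y)
\]
for all $y$ and all Borel $F$, $m$ with $|F|\le1$, $\E[m(\eta_1)]=0$ and $\E[m(\eta_1)^2]\le1$.
\end{lem}

\begin{proof}
We may suppose $y<\infty$. Write $F(\Xi)\1_{\{\overline W>y\}}=\sum_{k\ge1}\Phi_k$, where $\Phi_k$ is the restriction to $\{K=k\}$. The term $k=1$ contributes at most $c_1(y)=\pi_0\P(\eta_1>y)^{1/2}$. Since $c_1^2\le q_1$, \eqref{shift} gives $\|c_1\|\le1$.

For $2J\le k<4J$, we replace $m(\eta_1)$ by $J^{-1}\sum_{j\le J}m(\eta_j)$. We first bound the resulting terms, and then the error.

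\emph{The averaged terms.} The average is $\F_J$ measurable, with $L^2$ norm at most $J^{-1/2}$. By \eqref{shift}, $\sum_{2J\le k<4J}\E[\,|\Phi_k|\mid\F_J]\le Q_J(D_J)$. So these terms contribute at most
\[
c_2(y)=\sum_JJ^{-1/2}\big(\E_y[Q_J(D_J)^2]\big)^{1/2}.
\]
The Markov property and Lemma \ref{green} give $\|c_2\|\le260$.

\emph{The error.} Fix $j\le J$. By \eqref{shift}, $\Phi_k=\Psi\1_{\{\overline W'>D_j\}}$, where $\Psi=F(\Xi_j+\Xi')\1_{\{K'=k-j\}}$ is symmetric in $\eta_1,\dots,\eta_j$. Let $\widetilde D_j$ be the value of $D_j$ for the order $\eta_j,\eta_1,\dots,\eta_{j-1}$. By exchangeability,
\[
\E[m(\eta_1)\Phi_k]=\E\big[m(\eta_j)\Psi\1_{\{\overline W'>\widetilde D_j\}}\big].
\]
The key point is that \emph{$\widetilde D_j$ lies between $D_{j-1}$ and $D_j$}. If one of the first $j$ steps is $-\infty$, then $\widetilde D_j=D_j=\infty$. Otherwise, with $\alpha=y-W_{j-1}$, $\gamma=\max_{i<j}W_i-W_{j-1}\ge0$ and $z=\eta_j$,
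\[
D_{j-1}=\alpha\vee\gamma,\qquad\widetilde D_j=(\alpha-z)\vee\gamma,\qquad D_j=(\alpha-z)\vee(\gamma-z)\vee0,
\]
and the claim is clear for either sign of $z$. It follows that
\[
\big|\E[(m(\eta_1)-m(\eta_j))\Phi_k]\big|\le\E_y\big[\,|m(\eta_j)|\,|q_{k-j}(D_{j-1})-q_{k-j}(D_j)|\,\big].
\]
Here $J\le k-j<4J$, and all the differences have the same sign. Put
\[
\beta_J(x,z)=|Q_J(x)-Q_J((x-z)^+)|,\qquad b(y,z)=\sum_J\frac1J\sum_{0\le j<J}\E_y[\beta_J(D_j,z)] .
\]
Sum over $k$, average over $j$ and sum over $J$. The total error is at most
\[
\E\big[|m(\eta_1)|\,b(y,\eta_1)\big]\le c_3(y):=\E[b(y,\eta_1)^2]^{1/2}.
\]

The one-sided maximal operator of Hardy and Littlewood \cite{HL} has norm at most $2$ on $\ell^2$. By duality, nonnegative sequences $x_J$ satisfy
\[
\sum_n\Big(\sum_J\frac1J\sum_{0\le j<J}x_J(n+j)\Big)^2\le4\sum_n\Big(\sum_Jx_J(n)\Big)^2 .
\]
Apply this pathwise to $x_J(n)=\beta_J(D_n,z)$. Each $q_i$ occurs in at most two of the $Q_J$, so $\sum_J\beta_J(x,z)\le2|q(x)-q((x-z)^+)|$. Using the Markov property and Jensen's inequality, and integrating in $z$, we obtain
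\[
\E_y\sum_nc_3(D_n)^2\le16\,\E_y\sum_n\big(q(D_{n+1})-q(D_n)\big)^2 .
\]
By \eqref{shift}, $U_n=1-q(D_n)$ is a submartingale with values in $[0,1]$. Therefore $\E[(U_{n+1}-U_n)^2]\le\E[U_{n+1}^2-U_n^2]$, and $\|c_3\|\le4$. We take $c=c_1+c_2+c_3$.
\end{proof}

\begin{prop}\label{walk}
There is an absolute constant $C$ such that, for every $(\F_n)$ martingale $M$, every $l$, and all $\F_n\vee\sigma(\Xi)$ measurable $H_n$ with $|H_n|\le1$,
\[
\Big|\E\sum_{n<l}H_n(M_{n+1}-M_n)\Big|\le C\,\E\sup_n|M_n| .
\]
\end{prop}

\begin{proof}
Take $D_0=0$, and let primes refer to the walk after time $n$. On $\{\overline W'\le D_n\}=\{K\le n\}$, $\Xi$ coincides with an $\F_n$ measurable variable. On the complement, $\Xi=\Xi_n+\Xi'$. Hence
\[
H_n=h_n+2F_n(\omega,\Xi')\1_{\{\overline W'>D_n\}},
\]
where $h_n$ is $\F_n$ measurable, and $F_n$ is $\F_n\otimes\mathcal B$ measurable with $|F_n|\le1$.

Let $w_{n+1}=\E[H_n\mid\F_{n+1}]-\E[H_n\mid\F_n]$. Given $\F_n$, this is a centred function of $\eta_{n+1}$. By Lemma \ref{onestep} and $L^2$ duality, $\E[w_{n+1}^2\mid\F_n]\le4c(D_n)^2$. Thus
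\[
\E\Big[\sum_{n\ge k}w_{n+1}^2\,\Big|\,\F_k\Big]\le530^2\quad\text{for all }k,\qquad |w_n|\le2 .
\]
So the martingale $\sum w_n$ is bounded in $BMO$ by an absolute constant. The expectation in the statement equals $\E\sum_{n<l}w_{n+1}(M_{n+1}-M_n)$, and we conclude by the inequalities of Fefferman and Davis \cite[Ch.~VII]{DM}.
\end{proof}

\subsection{Passage to continuous time}

Let $X$ be a real $(\F_t)$ L\'evy process: it is adapted, c\`adl\`ag, starts at $0$, and its increments after $t$ are stationary and independent of $\F_t$. The filtration may be larger than the natural one. We assume one of the following:
\begin{itemize}
\item $X_t\to-\infty$;
\item $X$ is killed, that is, sent to $-\infty$ at the first jump of an independent Poisson process $\Gamma$ such that $(X,\Gamma)$ is an $(\F_t)$ L\'evy process.
\end{itemize}
The sizes of the jumps which lead to the supremum are recorded by
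\[
\Pi=\sum_{0<s<g}\1_{\{\Delta X_s\ne0\}}\delta_{\Delta X_s}+\1_{\{\Delta X_g>0\}}\delta_{\Delta X_g}.
\]

\begin{thm}\label{main2}
The variable $\xi=(g,S_\infty,\Pi)$ satisfies $(H')$, and hence so do $(g,S_\infty)$ and $S_\infty$. More precisely, every $(\F_t)$ martingale $M\in\mathcal H^1$ can be written $M=\widetilde M+A$, where $\widetilde M$ is a martingale and $A$ is predictable in $(\F_t^{\sigma(\xi)})$, and
\[
\E\int_0^\infty|dA_t|\le C\,\E\sup_t|M_t| .
\]
The constant $C$ is that of Proposition \ref{walk}; it depends neither on $X$ nor on the filtration.
\end{thm}

\begin{proof}
Choose a sequence $(\phi_r)$ of continuous functions with compact support in $\R\setminus\{0\}$ which determines Radon measures. Identify $\xi$ with $(g,S_\infty,(\Pi(\phi_r))_r)\in\R^{\mathbb N}$. For $h=2^{-l}$, let $\eta_n$ be the increment of the unkilled process over $((n-1)h,nh]$, replaced by $-\infty$ if $\Gamma$ jumps in this interval. Then $W_n=X_{nh}$, and
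\[
\xi^h=\big(hK,\ \overline W,\ (\Xi(\phi_r))_r\big)
\]
is a function of $\Xi$. We claim that $\xi^h\to\xi$ almost surely. This is clear for a compound Poisson process, whose paths are step functions.

In the other cases, the potential measure of $X$ has no atoms \cite[Ch.~I]{Be}. By independence of the increments, $\P(S_s=\sup_{t\ge s+u}X_t)=0$ for every $s$ and almost every $u>0$. By Fubini's theorem, $g$ is then the only time at which $X_t\vee X_{t-}=S_\infty$. Since $\overline W\to S_\infty$ and $hK$ stays bounded, $hK\to g$. For small $h$ we have $hK\ge g$ if $\Delta X_g>0$, and $hK<g$ if $\Delta X_g<0$. As the paths are c\`adl\`ag, it follows that $\Xi(\phi_r)\to\Pi(\phi_r)$. This proves the claim.

Consider \eqref{elem} with dyadic $t_i$, and with functions $f_i$ continuous in their second argument. Apply Proposition \ref{walk} in the filtration $(\F_{nh})$, with $H_n=f_i(\omega,\xi^h)$ for $t_i\le nh<t_{i+1}$. Letting $h\to0$, we get
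\[
\Big|\E\sum_if_i(\omega,\xi)(M_{t_{i+1}}-M_{t_i})\Big|\le C\,\E\sup_t|M_t| .
\]
By density, this holds for all $\F_{t_i}\vee\sigma(\xi)$ measurable coefficients bounded by $1$. Approximating the times from the right, it extends to all partitions and to $\F^{\sigma(\xi)}_{t_i}$ measurable coefficients. So $M$ is a quasimartingale of class (D) in the enlarged filtration. Rao's theorem (\cite[Ch.~VI]{DM}, \cite[Ch.~III]{Pr}) gives the decomposition and the bound. Since local martingales are locally in $\mathcal H^1$, $(H')$ follows.
\end{proof}

\section{Examples and applications}

\subsection{Local maxima of a L\'evy process}

Now let $X$ be any $(\F_t)$ L\'evy process, without killing. Call $t$ a local maximum if there are rationals $0\le r<t<r'$ such that $t$ is the first time $u$ at which $\sup_{[r,u]}X=\sup_{[r,r']}X$.

\begin{cor}\label{local}
For any random time $\rho$, the pair $(\rho,X_\rho\vee X_{\rho-})$ satisfies $(H')$ on the event that $\rho$ is a local maximum.
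\end{cor}

\begin{proof}
By Lemma \ref{rules}(1), we may fix $r$, $r'$ and an integer $n$, and work on the event $\Lambda$ where $r,r'$ are as in the definition and $2\sup_{[0,r']}|X|<n$. On a product space, add two independent Poisson processes $\Gamma$ and $\Gamma'$. Apply Theorem \ref{main2} to $X+n\Gamma'$, killed at the first jump of $\Gamma$.

Let $\Lambda'$ be the part of $\Lambda$ where $\Gamma'$ has exactly one jump in $[0,r']$, this jump lies in $(r,\rho)$, and the killing occurs in $(\rho,r')$. On $\Lambda'$, the new process has supremum $n+(X_\rho\vee X_{\rho-})$, first reached at $\rho$. Also $\P(\Lambda'\mid\F)>0$ on $\Lambda$. We conclude by Lemma \ref{rules}(2) and (3).
\end{proof}

\subsection{The supremum over a bounded interval}

For Brownian motion, the failure of $(H')$ for the terminal value is due to Jeulin and Yor \cite{JY}. We need a version for L\'evy processes which holds on every event.

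\begin{lem}\label{faux}
Let $X$ be an $(\F_t)$ L\'evy process such that $X_t$ has no atoms for $t>0$, and let $0<T<\infty$. Then $X_T$ satisfies $(H')$ on no event of positive probability.
\end{lem}

\begin{proof}
For $k\ge1$, let $t_k=T-T2^{-k}$ and let $m_k$ be a median of $X_{T2^{-k-1}}$. The variables
\[
U_k=X_{t_{k+1}}-X_{t_k}-m_k,\qquad U_k'=X_T-X_{t_{k+1}}-m_k
\]
are independent, have the same atomless law, and have median $0$. The martingale $M_t=\E[\sum_kk^{-1}\sgn U_k\mid\F_t]$ is square integrable, and $M_{t_{k+1}}-M_{t_k}=k^{-1}\sgn U_k$. Since $\sgn(U_k+U_k')$ is $\F_{t_k}\vee\sigma(X_T)$ measurable, the sums
\[
I_n=\sum_{k\le n}k^{-1}\theta_k,\qquad\theta_k=\sgn(U_k+U_k')\sgn U_k,
\]
are of the form \eqref{elem}.

Let $\mathcal K_k$ be generated by the increments of $X$ on $[t_k,T]$, and put $v_k=\E[\theta_k\mid\mathcal K_{k+1}]$. Then $0\le v_k\le1$, since $v_k$ is the covariance of two nondecreasing functions of $U_k$. Symmetrizing in $U_k,U_k'$ gives $\E[v_k]=\P(U_kU_k'>0)=1/2$. Therefore $\sum_{k\le n}v_k/k\ge\frac14\sum_{k\le n}1/k$ with probability at least $1/3$, for every $n$. So $\sum v_k/k$ diverges with positive probability, and hence almost surely by Kolmogorov's zero-one law. The variables $\theta_k-v_k$ are bounded and orthogonal, so $I_n-\sum_{k\le n}v_k/k$ is bounded in $L^2$. Thus $I_n\to\infty$ in probability.
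\end{proof}

We say that $X$ has finite activity if it has no Gaussian part and its L\'evy measure is finite. Recall that $g_T=\inf\{t:S_t=S_T\}$.

\begin{thm}\label{horizon}
Let $X$ be a L\'evy process, $(\F_t)$ its augmented natural filtration, and $0<T<\infty$. The following are equivalent:
\begin{enumerate}
\item $S_T$ satisfies $(H')$;
\item $(g_T,S_T)$ satisfies $(H')$;
\item $X$ has finite activity, or $0$ is regular for $(-\infty,0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). By time reversal,
\[
\P(X_T=S_T)=\P\big(\inf_{t\le T}X_t\ge0\big).
\]
By Blumenthal's law and the independence of the increments, this vanishes exactly when $0$ is regular for $(-\infty,0)$.

Assume (3). With finite activity, every local martingale is a compensated integral against a Poisson measure of finite intensity. It therefore has finite variation, and (2) holds. In the regular case, $X_{T-}=X_T<S_T$ almost surely, so $g_T<T$. The pair $(g_T,S_T)$ is constant on $\{g_T=0\}$, and Corollary \ref{local} applies on $\{0<g_T<T\}$. This gives (2) again.

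If (3) fails, then $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sa}, and $S_T=X_T$ with positive probability. Lemmas \ref{rules}(2) and \ref{faux} show that (1) fails.
\end{proof}

\subsection{Sharpness of the assumptions}

Below, $\beta$ is an $(\F_t)$ Brownian motion started at $0$.

\subsubsection{The event $B$}
Let $\mathcal N$ be the standard normal distribution function, and
\begin{equation}\label{tau}
\tau=\inf\Big\{t>1:\ \beta_t=\Big\lceil\sup_{s\le1}\beta_s\Big\rceil+\mathcal N(\beta_1)\Big\}.
\end{equation}
For the continuous martingale $X=\beta^\tau$, the fractional part of $S_\infty$ determines $\beta_1$. By Lemma \ref{faux}, $(H')$ fails on every event of positive probability. Here $B$ is negligible, so the restriction to $B$ in Theorem \ref{main1} cannot be removed.

\subsubsection{Positive jumps}
Let $X_t=\exp(\beta_t-t/2)$ for $t\le1$. After time $1$, multiply $X$ at independent Poisson times by independent factors equal to $1/2$ or $3/2$, each with probability $1/2$. Then $X$ is a strictly positive, quasi-left-continuous martingale which tends to $0$. With positive probability, $\frac32X_1>S_1$, the first factor is $3/2$, and the partial products of the later factors stay at most $1$. On this event $S_\infty=\frac32X_1$ determines $\beta_1$, so $(H')$ fails.

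Thus the condition on the jumps cannot simply be deleted from the definition of $(\mathcal C_0)$. Since $\log X$ has independent increments, their stationarity is also needed in Theorem \ref{main2}.

\subsubsection{The integral test}
We finish by showing that Theorem \ref{main1} covers all admissible functions $\kappa$, even among local martingales.

\begin{prop}
Let $\kappa\ge0$ be locally integrable on $(0,\infty)$. Then $S_\infty$ satisfies $(H')$ on $B$ for every local martingale with the property $(\mathbf O_\kappa)$ if and only if $\int_0^1\kappa(y)\,dy<\infty$.
\end{prop}

\begin{proof}
Sufficiency is Theorem \ref{main1}. Suppose that the integral diverges. Choose $y_n\downarrow0$ with $y_n\le e^{-4n}$ and $\int_{y_{n+1}}^{y_n}\kappa\ge1$. Choose $0\le b\le\kappa$, vanishing on $[y_1,\infty)$, with $\int_{y_{n+1}}^{y_n}b=1$. Then $\int_y^\infty b\le\frac14\log(1/y)$ for $y<1$, so the function
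\[
y\mapsto\int_0^y\exp\Big(2\int_x^\infty b\Big)dx
\]
is finite. Its inverse $h$ is convex, $h'$ is absolutely continuous, $h'(0)=0$ and $h''=2b(h)h'^2$. With $\tau$ as in \eqref{tau}, put $U_t=h(|\beta_{\tau+t}-\beta_\tau|)$. By the It\^o--Tanaka formula, $U$ is the sum of a continuous local martingale and the finite increasing process $A=\int b(U)\,d\langle U\rangle$.

Let $e$ be the time at which $A$ reaches an independent standard exponential variable. Use the filtration generated by $\beta$ and by $\1_{[\tau+e,\infty)}$, in which $\beta$ is still a Brownian motion. Set $\sigma=e\wedge\inf\{t:U_t=1/2\}$, and define $X=\beta$ on $[0,\tau]$ and
\[
X_{\tau+t}=\beta_\tau-U_{t\wedge\sigma}+\1_{\{e\le t\wedge\sigma\}} .
\]
The last term has compensator $A_{t\wedge\sigma}$, so $X$ is a local martingale. Before $\sigma$ we have $Y_{\tau+t}=U_t$. The only possible jump of $S$ has size $1-U_e$, and its compensator is $\int_0^{t\wedge\sigma}(1-U)\,dA$. Thus $(\mathbf O_\kappa)$ holds.

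The event $\{\sigma<e\}$ has positive probability and is contained in $B$. On it, $S_\infty=\beta_\tau$ determines $\beta_1$. By Lemma \ref{faux}, $(H')$ fails there.
\end{proof}

\end{document}
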